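\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ov}{\overline}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\sltwo}{\mathfrak{sl}(2,\mathbb C)}

\title{Chern K\"ahler-like manifolds with negative holomorphic sectional curvature}
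\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Chern K\"ahler-like metric with negative holomorphic sectional curvature on a compact complex manifold is K\"ahler. In particular, the manifold is projective and its canonical bundle is ample. In dimension three, we obtain the same conclusion for quasi-negative curvature.
\end{abstract}

\maketitle

\section{Introduction}

Every Hermitian manifold $(M,g)$ carries a unique metric connection compatible with its holomorphic structure, the {\it Chern connection}. Its torsion $T$ vanishes exactly when $g$ is K\"ahler, and its holomorphic sectional curvature $H$ bounds from above the curvature of the holomorphic curves in $M$. In particular, a compact manifold with $H<0$ is Kobayashi hyperbolic. Yau conjectured that a compact K\"ahler manifold with $H<0$ has ample canonical bundle. This was proved by Wu and Yau \cite{WY1} in the projective case and by Tosatti and Yang \cite{TY} in general. It was extended in \cite{DT,WY2} to {\it quasi-negative} curvature, {\it i.e.}, to the case where $H\le0$ everywhere and $H<0$ at some point. \smallskip

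The same conclusion is conjectured for all Hermitian metrics (see \cite{YZ2}). The known results in this direction assume that $M$ has some auxiliary metric. Yang and Zheng \cite{YZ2} treated K\"ahler manifolds carrying a Hermitian metric of quasi-negative real bisectional curvature. Lee and Streets \cite{LeS} treated pluriclosed manifolds carrying a Hermitian metric of negative real bisectional curvature. The recent preprint \cite{OAI} obtains ampleness for all hyperbolic compact K\"ahler manifolds. The main difficulty left is therefore to produce a first K\"ahler metric. \smallskip

A natural class in which to face this difficulty was introduced in \cite{YZ1}. A Hermitian metric is {\it Chern K\"ahler-like} ({\it CKL} for short) if its Chern curvature satisfies the first Bianchi identity without torsion terms, and so has all the symmetries of a K\"ahler curvature tensor. Compact non-K\"ahler examples include the quotients of non-abelian complex Lie groups by cocompact lattices, which are Chern flat, and certain elliptic bundles over K3 surfaces \cite{Ni}, which are not. None of the results above applies to this class, because a compact manifold with a non-K\"ahler CKL metric admits no pluriclosed metric at all (see Remark \ref{rem:nopluri}). In this paper, we prove the Wu--Yau theorem for CKL metrics.

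\begin{thmint}\label{thm:A}
Let $(M,g)$ be a compact Chern K\"ahler-like manifold with negative holomorphic sectional curvature. Then $g$ is K\"ahler. Consequently, $M$ is projective and $K_M$ is ample.
\end{thmint}

Here, compactness cannot be weakened to completeness (see Remark \ref{rem:ball}), and the Chern flat examples show that $H\le0$ is not enough. \smallskip

Our starting point is the method by which Barbaro, Pediconi and Tardini \cite{BPT} classified the manifolds whose {\it Bismut} connection is K\"ahler-like. They regard the torsion as a Lie bracket on each tangent space and play its root decomposition against the Bianchi identity. Two roots whose sum is a root force the curvature to vanish, so that only simple ideals of rank one can be curved. We show that the Chern connection behaves similarly: if $H<0$, each tangent space is a sum of copies of $\sltwo$ and of a metabelian algebra with diagonalizable roots.

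In contrast with \cite{BPT}, the torsion is now holomorphic rather than parallel. Hence, the Lie algebra may change from point to point, and no de Rham splitting is available. We replace it with two global arguments. The copies of $\sltwo$ are ruled out by an integral formula. The roots of the remaining algebra turn out to be closed multivalued $1$-forms that dominate the torsion. Adding a large multiple of their squares to the continuity path of \cite{WY1,TY} makes the torsion terms in the Schwarz lemma negligible, and the path then produces a K\"ahler metric. \smallskip

In dimension three the integral formula suffices by itself, and it needs less curvature.

\begin{thmint}\label{thm:B}
Let $(M,g)$ be a compact Chern K\"ahler-like threefold with quasi-negative holomorphic sectional curvature. Then $g$ is K\"ahler, $M$ is projective and $K_M$ is ample.
\end{thmint}

The closest earlier work is that of Lin and Ren \cite{LR}. They proved that the Chern torsion of a compact CKL manifold satisfies the Jacobi identity, and that it vanishes when $H$ is strongly quasi-positive. In their setting the torsion algebra is shown to be nilpotent. For negative curvature, holomorphic covariant tensors such as the Killing form have no reason to vanish, and the non-nilpotent algebras are the whole difficulty. We also mention that Qin and Tian \cite{QT} studied metrics with constant $H$, and showed that they are K\"ahler--Einstein when $H<0$ and $M$ is compact of Fujiki class.

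Theorem \ref{thm:A} completes the picture for the whole Gauduchon line: {\it a compact Hermitian manifold is K\"ahler if one of its Gauduchon connections is K\"ahler-like and has negative holomorphic sectional curvature}. Indeed, by \cite[Theorem 3.1]{LaS}, only the Chern and the Bismut connections need to be considered. In the Bismut case, the curvature of a non-K\"ahler metric vanishes along a maximal torus of the torsion algebra \cite[Section 4]{BPT}. We do not settle the conjecture for arbitrary Hermitian metrics, nor the quasi-negative case for CKL metrics in dimension at least four. \medskip

The paper is organized as follows. Section \ref{sect:prel} collects the identities satisfied by CKL metrics. In Section \ref{sect:alg}, we determine the torsion algebras compatible with negative curvature. In Section \ref{sect:three}, we exclude simple ideals and prove Theorem \ref{thm:B}. Section \ref{sect:solv} treats the solvable case and contains the proof of Theorem \ref{thm:A}.

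\section{Preliminaries}\label{sect:prel}

All manifolds are connected and of complex dimension $n\ge2$. We write $TM$ for the holomorphic tangent bundle, and $X,Y,Z,V,W$ always have type $(1,0)$. We identify a $(1,1)$-form $\chi=\ii\chi_{k\bar l}\,dz^k\wedge d\bar z^l$ with the tensor $\chi(X,\ov Y)=\chi_{k\bar l}X^k\ov{Y^l}$, and we denote by $\omega$ the form corresponding to $g$.

\subsection{The Chern connection}\hfill\par

In holomorphic coordinates, the Chern connection $\nabla$, its torsion and its curvature are given by
$$
\Gamma^r_{ik}=g^{r\bar l}\partial_ig_{k\bar l}\,,\qquad T^r_{ik}=\Gamma^r_{ik}-\Gamma^r_{ki}\,,\qquad R_{i\bar jk\bar l}=-g_{r\bar l}\,\partial_{\bar j}\Gamma^r_{ik}\,.
$$
We denote by $\nabla'$ the $(1,0)$-part of $\nabla$ and set $H(X)=R(X,\ov X,X,\ov X)/|X|^4$. The first Ricci form is $\Ric(g)_{i\bar j}=g^{k\bar l}R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}\log\det g$, which is closed, and the second one is $\Ric^{(2)}(g)_{k\bar l}=g^{i\bar j}R_{i\bar jk\bar l}$. Since
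\begin{equation}\label{eq:bianchi}
R_{i\bar jk\bar l}-R_{k\bar ji\bar l}=-g_{r\bar l}\,\partial_{\bar j}T^r_{ik}\,,
\end{equation}
the metric $g$ is CKL if and only if $T$ is a holomorphic section of $\Lambda^2T^*M\otimes TM$.

\begin{lemma}\label{lem:cocycle}
If $g$ is CKL, then each bilinear form $S=R(\,\cdot\,,\ov V,\,\cdot\,,\ov W)$ is symmetric and satisfies
\begin{equation}\label{eq:cocycle}
S(T(X,Y),Z)+S(T(Y,Z),X)+S(T(Z,X),Y)=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Symmetry is the CKL condition. The curvature has type $(1,1)$ and $T(X,\ov V)=0$, so the second Bianchi identity reads
$$
(\nabla_XR)(Y,\ov V,Z,\ov W)-(\nabla_YR)(X,\ov V,Z,\ov W)=-R(T(X,Y),\ov V,Z,\ov W)\,.
$$
The cyclic sum of the left-hand side over $X,Y,Z$ vanishes by symmetry.
\end{proof}

The next lemma is due to Royden \cite{Ro}.

\begin{lemma}\label{lem:royden}
If $g$ is CKL and $H\le-k\le0$ at $x$, then any $X_1,\dots,X_m\in T_xM$ satisfy
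$$
\sum_{a,b}R(X_a,\ov{X_a},X_b,\ov{X_b})\le-\frac k2\Big(\sum_a|X_a|^2\Big)^2\,.
$$
\end{lemma}

\begin{proof}
Let $X=\sum_a\xi_aX_a$, where the $\xi_a$ are independent standard complex Gaussians. By the symmetries of $R$, the expectation of $R(X,\ov X,X,\ov X)$ is twice the left-hand side. Moreover, $\mathbb E|X|^4\ge(\mathbb E|X|^2)^2$.
\end{proof}

We will also use the Bochner formula for a holomorphic section $\sigma$ of a Hermitian bundle $E$, namely
\begin{equation}\label{eq:bochner}
(\ddb|\sigma|^2)(X,\ov X)=|\nabla_X\sigma|^2-\langle R^E(X,\ov X)\sigma,\sigma\rangle\,.
\end{equation}

\subsection{Integral identities}\hfill\par

In what follows, $(e_i)$ is a local unitary frame. Claim $i)$ below is \cite[Theorem 3]{YZ1} and claim $iii)$ is due to \cite{LR}. We include their short proofs.

\begin{proposition}\label{prop:int}
Let $(M,g)$ be a compact CKL manifold.
\begin{itemize}
\item[$i)$] The $1$-form $\eta(X)\coloneqq\tr T(X,\cdot\,)$ vanishes.
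\item[$ii)$] Let $F$ be a smooth section of $\Lambda^pT^*M\otimes TM$. If the skew-symmetrization $B$ of $\nabla'F$ is holomorphic, then $B=0$.
\item[$iii)$] The torsion $T$ satisfies the Jacobi identity.
\item[$iv)$] If $\chi$ is a closed $(1,1)$-form and $U$ is a holomorphic section of $\Lambda^2T^*M\otimes TM$, then
\begin{equation}\label{eq:closed}
\int_M\sum_{i,k}\chi\big(T(e_i,e_k),\ov{U(e_i,e_k)}\big)\,\omega^n=0\,.
\end{equation}
\item[$v)$] There is a constant $c_n\ne0$ such that every $(1,1)$-form $\chi$ satisfies, pointwise,
\begin{equation}\label{eq:exact}
\chi\wedge\ddb\,\omega^{n-2}=c_n\sum_{i,k}\chi\big(T(e_i,e_k),\ov{T(e_i,e_k)}\big)\,\omega^n\,.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
The divergence of a $(1,0)$-vector field $Y$ is $\tr\nabla'Y+\eta(Y)$. Since $\eta$ is holomorphic, the field $Y=\sum_i\ov{\eta(e_i)}\,e_i$ satisfies $\nabla'Y=0$. Hence $\int|\eta|^2=0$, which proves $i)$. It follows that $\int\tr\nabla'Y=0$ for every $Y$.

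For $ii)$, take $Y=\sum_i\langle F,e_i\lrcorner B\rangle e_i$. As $B$ is holomorphic, $\tr\nabla'Y$ is a non-zero multiple of $|B|^2$.

For $iii)$, the first Bianchi identity on $(1,0)$-vectors says that the cyclic sum of $(\nabla_XT)(Y,Z)$ is minus the cyclic sum of $T(T(X,Y),Z)$. The latter is holomorphic, so it vanishes by $ii)$.

For any $(1,1)$-form $\chi$, we have
$$
\xi_{ik\bar l}\coloneqq\partial_i\chi_{k\bar l}-\partial_k\chi_{i\bar l}=\nabla_i\chi_{k\bar l}-\nabla_k\chi_{i\bar l}+T^r_{ik}\chi_{r\bar l}\,.
$$
Contract with $\ov U$. Since $\nabla'\ov U=0$, the first two terms on the right become divergences, and so
\begin{equation}\label{eq:xi}
\int_M\sum_{i,k}\xi\big(e_i,e_k,\ov{U(e_i,e_k)}\big)\,\omega^n=\int_M\sum_{i,k}\chi\big(T(e_i,e_k),\ov{U(e_i,e_k)}\big)\,\omega^n\,.
\end{equation}
This gives $iv)$. Finally, up to a constant factor, the components of $\partial\bar\partial\chi$ are
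$$
\partial_{\bar j}\xi_{ik\bar l}-\partial_{\bar l}\xi_{ik\bar j}=\nabla_{\bar j}\xi_{ik\bar l}-\nabla_{\bar l}\xi_{ik\bar j}+\ov{T^r_{jl}}\,\xi_{ik\bar r}\,.
$$
Take the trace with $g^{i\bar j}g^{k\bar l}$ and integrate. This shows that $\int\ddb\chi\wedge\omega^{n-2}$ is a non-zero universal multiple of \eqref{eq:xi} with $U=T$. By Stokes' theorem, the two sides of \eqref{eq:exact} have the same integral for every $\chi$. Replacing $\chi$ with $f\chi$, for an arbitrary function $f$, gives $v)$.
\end{proof}

\begin{remark}\label{rem:nopluri}
Integrating \eqref{eq:exact} with $\chi>0$ and $\partial\bar\partial\chi=0$ gives $T=0$. Therefore, if a compact CKL manifold $(M,g)$ admits a K\"ahler metric, or just a pluriclosed one, then $g$ itself is K\"ahler.
\end{remark}

\begin{remark}\label{rem:ball}
Let $\omega_0$ be the Bergman metric of the unit ball in $\mathbb C^n$ and $\omega=|e^{z_1}|^2\omega_0$. The torsion of $\omega$ is $T(X,Y)=dz_1(X)Y-dz_1(Y)X$, and its holomorphic sectional curvature is $|e^{z_1}|^{-2}$ times that of $\omega_0$. So $\omega$ is complete, CKL and non-K\"ahler, and $H$ lies between two negative constants.
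\end{remark}

\section{Torsion algebras with negative curvature}\label{sect:alg}

Let $\fg$ be a finite-dimensional complex Lie algebra. Following \cite{DZ}, a symmetric bilinear form $S$ on $\fg$ is a {\it commutative cocycle} if the cyclic sum of $S([X,Y],Z)$ vanishes. We call $X\in\fg$ {\it null} if $S(X,X)=0$ for every commutative cocycle $S$. We write $X\perp_\fg Y$ if $S(X,Y)=0$ for every such $S$.

\begin{proposition}\label{prop:alg}
Assume that $\fg$ has no non-zero null vectors. Then $\fg$ is a direct sum of ideals
$$
\fg=\fs_1\oplus\dots\oplus\fs_p\oplus\fr\,,\qquad\fs_i\simeq\sltwo\,,\qquad\fr=\fa\ltimes\bigoplus_{\alpha\in\Delta}\fn_\alpha\,,
$$
where $\fa$ and $\bigoplus\fn_\alpha$ are abelian, $\Delta\subset\fa^*\setminus\{0\}$, and $[x,v]=\alpha(x)v$ for $x\in\fa$, $v\in\fn_\alpha$. Moreover:
\begin{itemize}
\item[$i)$] each $\fs_i$ is $\perp_\fg$ to the sum of the other summands of $\fg$;
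\item[$ii)$] each $\fn_\alpha$ is $\perp_\fg$ to $\ker\alpha\subset\fa$ and to $\fn_{\alpha'}$, for $\alpha'\ne\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
If $Z=[X,Y]$ commutes with $X$ and $Y$, then the cocycle identity gives $S(Z,Z)=0$, and so $Z=0$. Every non-abelian nilpotent Lie algebra contains such a triple with $Z\neq0$. Hence all nilpotent subalgebras of $\fg$ are abelian. In a simple Lie algebra of rank at least $2$, there are two positive roots whose sum is a root, so the positive root spaces span a non-abelian nilpotent subalgebra. Therefore, a Levi factor $\fl$ of $\fg$ is a sum of copies of $\sltwo$.

Let $\fr$ be the radical and $\fn$ the nilradical, which is abelian. For $X\in\fg$ and $v,w\in\fn$, the cocycle identity becomes
\begin{equation}\label{eq:sym}
S([X,v],w)=S(v,[X,w])\,.
\end{equation}
If $w=(\ad_X-\lambda)v$ and $(\ad_X-\lambda)w=0$, then $w$ is null by \eqref{eq:sym}. So $\ad_X|_\fn$ is diagonalizable. Moreover, $\ad_{[X,Y]}|_\fn$ is $S$-symmetric by \eqref{eq:sym}, and it is $S$-skew because it is a commutator of $S$-symmetric operators. Its image therefore consists of null vectors. Thus $[\fg,\fg]$ acts trivially on $\fn$, and $\fn$ is a sum of common eigenspaces $\fn_\alpha$, with $\alpha\in\fg^*$.

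Since $[\fg,\fr]\subset\fn$, the Levi factor acts trivially on both $\fn$ and $\fr/\fn$. By complete reducibility, $[\fl,\fr]=0$. Let $\fa$ be a Cartan subalgebra of $\fr$. It is nilpotent, hence abelian. Its Fitting complement lies in $[\fr,\fr]\subset\fn$, so it is the sum of the $\fn_\alpha$ with $\alpha|_\fa\neq0$. This proves the decomposition.

If $X,Y\in\fs_i$ and $Z$ commutes with $\fs_i$, then $S([X,Y],Z)=0$, which gives $i)$. Equation \eqref{eq:sym} gives $\fn_\alpha\perp_\fg\fn_{\alpha'}$. Finally, take $v\in\fn_\alpha$ and $x,y\in\fa$ with $\alpha(x)=1$, $\alpha(y)=0$. The cocycle identity for $x,v,y$ reads $S(v,y)=0$.
\end{proof}

Let now $(M,g)$ be a compact CKL manifold with $H<0$. Fix $\kappa,\Lambda>0$ such that
$$
H\le-\kappa\,,\qquad|R(X,\ov V,Y,\ov W)|\le\Lambda\,|X||V||Y||W|\,.
$$
By Proposition \ref{prop:int}, $\fg_x\coloneqq(T_xM,T_x)$ is a Lie algebra for every $x\in M$. By Lemma \ref{lem:cocycle}, a null vector $X$ has $R(X,\ov X,X,\ov X)=0$. Hence, Proposition \ref{prop:alg} applies to every $\fg_x$. The resulting decompositions need not be $g$-orthogonal, but they cannot collapse.

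\begin{lemma}\label{lem:angle}
If $Y=Y_1+Y_2\in\fg_x$ and $Y_1\perp_{\fg_x}Y_2$, then $|Y_1|\le\frac\Lambda\kappa|Y|$.
\end{lemma}

\begin{proof}
We have $\kappa|Y_1|^4\le|R(Y_1,\ov{Y_1},Y_1,\ov{Y_1})|=|R(Y,\ov{Y_1},Y_1,\ov{Y_1})|\le\Lambda|Y||Y_1|^3$.
\end{proof}

\section{Three-dimensional ideals}\label{sect:three}

In this section, we prove that the algebras $\fg_x$ are solvable. The main point is that a unimodular bracket in dimension three can be viewed as a contravariant symmetric tensor.

\begin{proposition}\label{prop:three}
Let $(M,g)$ be a compact CKL manifold with quasi-negative holomorphic sectional curvature. Let $P$ be a holomorphic projection of $TM$ onto a subbundle $\fs$ of rank $3$ such that
\begin{equation}\label{eq:P}
PT(X,Y)=T(PX,Y)\,,\qquad R(PX,\ov V,Y,\ov W)=R(X,\ov V,PY,\ov W)\,.
\end{equation}
Then $PT=0$.
\end{proposition}

\begin{proof}
We first make the splitting $TM=\fs\oplus\ker P$ orthogonal. The tensor $(\nabla_XP)Y-(\nabla_YP)X$ has components
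$$
\partial_iP^r_k-\partial_kP^r_i+\Gamma^r_{is}P^s_k-\Gamma^r_{ks}P^s_i-T^s_{ik}P^r_s\,.
$$
Applying $g_{r\bar l}\partial_{\bar j}$ gives $R_{k\bar js\bar l}P^s_i-R_{i\bar js\bar l}P^s_k$, which vanishes by \eqref{eq:P} and the symmetry of $R$. So this tensor is holomorphic, and Proposition \ref{prop:int} $ii)$ gives
\begin{equation}\label{eq:codazzi}
(\nabla_XP)Y=(\nabla_YP)X\,.
\end{equation}
Set $P'\coloneqq{\rm Id}-P$ and $g'(X,\ov Y)\coloneqq g(PX,\ov{PY})+g(P'X,\ov{P'Y})$. Recall that every $(1,0)$-form $\vartheta$ satisfies
\begin{equation}\label{eq:dtheta}
\partial\vartheta(X,Y)=(\nabla_X\vartheta)(Y)-(\nabla_Y\vartheta)(X)+\vartheta(T(X,Y))\,.
\end{equation}
If $Z$ is a local holomorphic vector field, then the forms $g(\,\cdot\,,\ov{PZ})$ and $g(\,\cdot\,,\ov{P'Z})$ are annihilated by $\nabla'$. By \eqref{eq:codazzi} and \eqref{eq:dtheta}, the form $\vartheta=g'(\,\cdot\,,\ov Z)$ therefore satisfies $\partial\vartheta=\vartheta\circ T$. This means that the Chern torsion of $g'$ is again $T$. In particular, $g'$ is CKL.

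Let $(e_1,e_2,e_3)$ be a local unitary frame of $\fs$, on which $g$ and $g'$ agree, and put
$$
X_1\coloneqq T(e_2,e_3)\,,\qquad X_2\coloneqq T(e_3,e_1)\,,\qquad X_3\coloneqq T(e_1,e_2)\,.
$$
By \eqref{eq:P}, $\fs$ and $\ker P$ are commuting ideals. Applying \eqref{eq:closed} to $g'$ with $U=PT$, we get
\begin{equation}\label{eq:closed'}
\int_M\sum_a\chi(X_a,\ov{X_a})\,\omega'^{\,n}=0\qquad\text{for every closed $(1,1)$-form $\chi$.}
\end{equation}

From now on, norms and curvatures refer to $g$. Let $L\coloneqq\det\fs^*$ and let $\rho$ be its curvature, a closed real $(1,1)$-form. Under the isomorphism $\Lambda^2\fs^*\simeq\fs\otimes L$, the restriction of $T$ to $\fs$ becomes the holomorphic section
$$
Q=\sum_bX_b\otimes e_b\otimes(e^1\wedge e^2\wedge e^3)
$$
of $E\coloneqq TM\otimes TM\otimes L$. Since $\eta=0$, the bracket of $\fs$ is unimodular, which says precisely that $Q$ is symmetric in its first two factors. Hence $|Q|^2=\sum_b|X_b|^2$ and
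$$
\langle R^E(X,\ov X)Q,Q\rangle=2\sum_bR(X,\ov X,X_b,\ov{X_b})+\rho(X,\ov X)|Q|^2\,.
$$
For $\varepsilon>0$, the form $\chi_\varepsilon\coloneqq\rho+\ddb\log(|Q|^2+\varepsilon)$ is closed. By \eqref{eq:bochner} and the Cauchy--Schwarz inequality,
$$
\chi_\varepsilon(X,\ov X)\ge\frac{\varepsilon\rho(X,\ov X)-2\sum_bR(X,\ov X,X_b,\ov{X_b})}{|Q|^2+\varepsilon}\,.
$$
Let $k(x)\ge0$ be minus the maximum of $H$ at $x$. Summing over $X=X_a$ and using Lemma \ref{lem:royden}, we obtain
$$
\sum_a\chi_\varepsilon(X_a,\ov{X_a})\ge\frac{k\,|Q|^4}{|Q|^2+\varepsilon}-C\varepsilon\,,
$$
with $C$ independent of $\varepsilon$. By \eqref{eq:closed'}, letting $\varepsilon\to0$ gives $\int k|Q|^2\omega'^{\,n}\le0$. So $Q$ vanishes on the non-empty open set $\{k>0\}$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Proposition \ref{prop:three} with $P={\rm Id}$ shows that $g$ is K\"ahler. A compact K\"ahler manifold with quasi-negative holomorphic sectional curvature has ample canonical bundle by \cite{DT,WY2}, and so it is projective.
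\end{proof}

\begin{proposition}\label{prop:solv}
If $(M,g)$ is a compact CKL manifold with $H<0$, then $\fg_x$ is solvable for every $x\in M$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:alg}, the second derived algebra $\fl_x$ of $\fg_x$ is the sum of its simple ideals. Let $3p$ be the maximum of $\dim\fl_x$ and assume that $p\ge1$. Since $\fl_x$ is the image of a holomorphic bundle map, the set $\Omega$ where $\dim\fl_x=3p$ is the complement of a proper analytic subset.

Over $\Omega$, the algebras $\fl_x$ and their centralizers $\fr_x$ form holomorphic subbundles. The same holds for the commutants of $\ad(\fl_x)$ in ${\rm End}(\fl_x)$, which are spanned by the projections onto the simple ideals. Extend these projections by zero on $\fr_x$ and call them $P_1,\dots,P_p$. They are the spectral projections of a generic local section of the commutant, so they are locally holomorphic on $\Omega$, up to order. They satisfy \eqref{eq:P} by Proposition \ref{prop:alg} $i)$, and they are uniformly bounded by Lemma \ref{lem:angle}.

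Fix $x_0\notin\Omega$ and trivialize $TM$ near $x_0$. Along some sequence in $\Omega$ tending to $x_0$, the $P_i$ converge to projections $P_i^0$ of rank $3$ with $P_i^0P_j^0=0$ for $i\ne j$. In particular, the $P_i^0$ are distinct. Choose a linear functional $\ell$ on matrices that separates them. The coefficients of $\prod_i(\lambda-\ell(P_i))$ are single-valued, bounded and holomorphic on $\Omega$, so they extend holomorphically to a neighborhood of $x_0$. The extended polynomial has simple roots at $x_0$. Near $x_0$, we can thus label the $P_i$ by these roots. This makes each $P_i$ single-valued, and then it extends holomorphically because it is bounded.

Therefore, the $P_i$ define a finite unramified covering of $M$. Each of its connected components is a compact CKL manifold with $H<0$, and it carries a global holomorphic projection $P$ of rank $3$ that satisfies \eqref{eq:P}. Since $PT\ne0$ over $\Omega$, this contradicts Proposition \ref{prop:three}.
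\end{proof}

\section{The solvable case}\label{sect:solv}

In this section, $(M,g)$ is a compact CKL manifold with $-H\ge\kappa>0$, and $\Lambda$ is as in Section \ref{sect:alg}.

\subsection{The root form}\hfill\par

By Proposition \ref{prop:solv} and Lie's theorem, at each point $x$ we have
$$
\det(\lambda-\ad_X)=\prod_{j=1}^n\big(\lambda-\alpha_j(X)\big)\,,
$$
for some covectors $\alpha_j\in T^*_xM$ that vanish on the image of $T_x$. The non-zero ones are the elements of $\Delta$, extended by zero on $\bigoplus\fn_\alpha$ and repeated $\dim\fn_\alpha$ times. We define the {\it root form}
$$
\beta\coloneqq\sum_{j=1}^n\ii\alpha_j\wedge\ov{\alpha_j}\ge0\,.
$$
It is continuous, because eigenvalues depend continuously on the matrix, but it need not be smooth.

\begin{proposition}\label{prop:beta}
The root form has the following properties.
\begin{itemize}
\item[$i)$] Set $C_0\coloneqq4n\Lambda^2/\kappa^2$. For every Hermitian metric $h$ and $h$-unitary frame $(e_i)$,
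\begin{equation}\label{eq:dom}
\sum_{i,k}|T(e_i,e_k)|_g^2\le C_0\,(\tr_h\beta)(\tr_h\omega)\,.
\end{equation}
\item[$ii)$] Outside a proper analytic subset $\mathcal Z$, the $\alpha_j$ are locally given by holomorphic $1$-forms.
\item[$iii)$] The form $\beta$ is a uniform limit of smooth closed real $(1,1)$-forms.
\end{itemize}
\end{proposition}

\begin{proof}
For $Z\in\fg_x$, let $Z_\alpha$ be its $\fn_\alpha$-component in the decomposition of Proposition \ref{prop:alg}. Then
$$
T(X,Y)=\sum_{\alpha\in\Delta}\big(\alpha(X)Y-\alpha(Y)X\big)_\alpha\,.
$$
The vector $Z=\alpha(X)Y-\alpha(Y)X$ lies in $\ker\alpha$, so $Z_\alpha\perp_{\fg_x}Z-Z_\alpha$ by Proposition \ref{prop:alg} $ii)$. Lemma \ref{lem:angle} gives $|Z_\alpha|\le\frac\Lambda\kappa|Z|$. Since $\Delta$ has at most $n$ elements,
$$
|T(X,Y)|^2\le\frac{2n\Lambda^2}{\kappa^2}\Big(\beta(X,\ov X)|Y|^2+\beta(Y,\ov Y)|X|^2\Big)\,,
$$
and $i)$ follows.

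As in the theory of Higgs bundles, consider the spectral variety
$$
\Sigma\coloneqq\{\alpha\in T^*M:\det(\alpha(X)-\ad_X)=0\text{ for all }X\}\,.
$$
It is a compact analytic subset of $T^*M$, and its fiber over $x$ is the finite set $\{\alpha_j\}$. Outside a proper analytic subset $\mathcal Z\subset M$, it is an unramified covering on which the multiplicities are locally constant. This proves $ii)$.

Let $\Sigma'$ be a resolution of an irreducible component of $\Sigma$ that maps onto $M$. Let $\pi:\Sigma'\to M$ be the projection and $\alpha$ the pullback of the tautological $1$-form of $T^*M$. By Stokes' theorem,
$$
\int_{\Sigma'}d\alpha\wedge\ov{d\alpha}\wedge\pi^*\omega^{n-2}=\int_{\Sigma'}\ii\alpha\wedge\ov\alpha\wedge\pi^*\big(\ddb\,\omega^{n-2}\big)\,.
$$
Over $M\setminus\mathcal Z$, the form $\alpha$ is locally one of the $\alpha_j$, which annihilates the image of $T$. So the right-hand side vanishes by \eqref{eq:exact}. On the same set, the integrand on the left is a non-zero constant times $|d\alpha|^2\pi^*\omega^n$. Hence $d\alpha=0$. Now $\beta$ is a sum, with multiplicities, of the direct images $\pi_*(\ii\alpha\wedge\ov\alpha)$, and so it is closed as a current.

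Cover $M$ by finitely many coordinate balls on which $\beta=\ddb\varphi_j$, and let $(\zeta_j)$ be a subordinate partition of unity. Each $\varphi_j$ has continuous Laplacian, so it is of class $C^1$, and the differences $\varphi_j-\varphi_k$ are pluriharmonic. If $\varphi_j^\varepsilon$ denotes a mollification, then the closed form
$$
\beta+\ddb\sum_j\zeta_j(\varphi_j^\varepsilon-\varphi_j)
$$
is smooth. It converges uniformly to $\beta$, because $\varphi_j^\varepsilon\to\varphi_j$ in $C^1$ and $\ddb\varphi_j^\varepsilon\to\beta$ uniformly on the support of $\zeta_j$.
\end{proof}

\subsection{A Schwarz lemma}\hfill\par

We fix the constants and forms
$$
\delta\coloneqq\frac\kappa{8n}\,,\qquad A\coloneqq50\,n^2C_0\,,\qquad\widehat\omega_t\coloneqq(t+\delta)\,\omega+A\beta\quad(t>0)\,.
$$

\begin{lemma}\label{lem:schwarz}
Let $t>0$, $\theta\ge0$ and let $\psi$ be a smooth closed real $(1,1)$-form such that
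\begin{equation}\label{eq:psi}
\psi\ge A\beta-\theta\omega\,,\qquad(\theta+\delta)^2\le\frac{(t+\delta)\kappa}{2n}\,.
\end{equation}
Let $h$ be a Hermitian metric with $\Ric(h)=t\omega+\psi-h$, and set $w\coloneqq\tr_h\widehat\omega_t$. If $\max w\le5n$, then $\max w\le4n$.
\end{lemma}

\begin{proof}
Put $\sigma\coloneqq t+\delta$, $e\coloneqq\tr_h\omega$ and $b\coloneqq\tr_h\beta$, so that $w=\sigma e+Ab$. Let $D^r_{ik}$ be the Christoffel symbols of $g$ minus those of $h$. We measure $(1,1)$-forms with $h$. For $T$ and $D$, we use $h$ on the lower indices and $g$ on the upper one.

Since $h-t\omega$ is closed, the torsion of $h$ satisfies $(T^h)^r_{ik}h_{r\bar l}=t\,T^r_{ik}g_{r\bar l}$. As $T$ is holomorphic, \eqref{eq:bianchi} applied to $h$ gives
$$
E_{ik\bar j\bar l}\coloneqq R^h_{i\bar jk\bar l}-R^h_{k\bar ji\bar l}=-t\,T^r_{ik}\,\nabla^h_{\bar j}g_{r\bar l}=-t\,T^r_{ik}\,\ov{D^s_{jl}}\,g_{r\bar s}\,.
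$$
In an $h$-unitary frame, $\Ric^{(2)}(h)_{k\bar l}-\Ric(h)_{k\bar l}=\sum_i\big(E_{ik\bar i\bar l}+\ov{E_{il\bar k\bar i}}\big)$. Therefore,
\begin{equation}\label{eq:tworicci}
|\Ric^{(2)}(h)-\Ric(h)|\le2t\,|T||D|\,.
\end{equation}

Let $\Delta_h\coloneqq h^{i\bar j}\partial_i\partial_{\bar j}$. Applying \eqref{eq:bochner} to the identity, viewed as a section of $(T^*M,h)\otimes(TM,g)$, gives the Chern--Lu formula
$$
\Delta_he=|D|^2+\langle\Ric^{(2)}(h),\omega\rangle-h^{i\bar j}h^{k\bar l}R_{i\bar jk\bar l}\,.
$$
The last term, sign included, is at least $\frac\kappa2e^2$ by Lemma \ref{lem:royden}. On $M\setminus\mathcal Z$, applying \eqref{eq:bochner} to the holomorphic forms $\alpha_j$ gives $\Delta_hb\ge\langle\Ric^{(2)}(h),\beta\rangle$. Using \eqref{eq:tworicci}, we obtain on $M\setminus\mathcal Z$
\begin{align*}
\Delta_hw&\ge\sigma|D|^2-2t\,|T||D||\widehat\omega_t|+\langle\Ric(h),\widehat\omega_t\rangle+\frac{\sigma\kappa}2e^2\\
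&\ge-\sigma|T|^2|\widehat\omega_t|^2+\langle\Ric(h),\widehat\omega_t\rangle+\frac{\sigma\kappa}2e^2\,,
\end{align*}
where we used $t\le\sigma$. By \eqref{eq:dom} and the assumption $w\le5n$,
$$
\sigma|T|^2\le\frac{C_0}A(\sigma e)(Ab)\le\frac{C_0\,w^2}A\le\frac12\,.
$$
By \eqref{eq:psi}, $\Ric(h)\ge\widehat\omega_t-(\theta+\delta)\omega-h$. Since $\langle\omega,\widehat\omega_t\rangle\le ew$, it follows that
$$
\langle\Ric(h),\widehat\omega_t\rangle\ge|\widehat\omega_t|^2-(\theta+\delta)ew-w\ge|\widehat\omega_t|^2-\frac{\sigma\kappa}2e^2-\frac{w^2}{4n}-w\,,
$$
where the last step uses the second condition in \eqref{eq:psi}. As $|\widehat\omega_t|^2\ge w^2/n$, we conclude that
\begin{equation}\label{eq:final}
\Delta_hw\ge\frac{w^2}{4n}-w\qquad\text{on }M\setminus\mathcal Z\,.
\end{equation}

Let $x_0$ be a maximum point of the continuous function $w$. On a small closed coordinate ball centered at $x_0$, choose a holomorphic function $f\not\equiv0$ that vanishes on $\mathcal Z$. The function $w-|z|^4+\varepsilon\log|f|^2$ attains its maximum at a point $x_\varepsilon$ with $f(x_\varepsilon)\ne0$. Moreover $x_\varepsilon\to x_0$ as $\varepsilon\to0$, because $w-|z|^4$ has a strict maximum at $x_0$. Since $\log|f|^2$ is pluriharmonic near $x_\varepsilon$, we get $\Delta_hw(x_\varepsilon)\le\Delta_h|z|^4(x_\varepsilon)\to0$. By \eqref{eq:final}, $w(x_0)\le4n$.
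\end{proof}

\subsection{The continuity path}\hfill\par

We need the following theorem of Cherrier \cite{Ch}. If $\omega_0$ is a Hermitian metric on a compact complex manifold and $F$ is a smooth real function, then there is a unique smooth $u$ such that $\omega_0+\ddb u>0$ and $(\omega_0+\ddb u)^n=e^{u+F}\omega_0^n$.

Call a pair $(t,\psi)$, with $t>0$ and $\psi$ a smooth closed real $(1,1)$-form, {\it admissible} if $t\omega+\psi-\Ric(g)+\ddb v>0$ for some smooth $v$. By Cherrier's theorem, an admissible pair determines a unique Hermitian metric
\begin{equation}\label{eq:MA}
h=t\omega+\psi-\Ric(g)+\ddb u\qquad\text{with}\qquad h^n=e^u\omega^n\,.
\end{equation}
It satisfies $\Ric(h)=t\omega+\psi-h$. The linearization $\Delta_h-1$ is invertible, so $h$ varies continuously along smooth paths of admissible pairs.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:beta} $iii)$, there is a smooth closed real $(1,1)$-form $\psi_1\ge A\beta-\delta\omega$. For $s\in[0,1]$, set $\psi_s\coloneqq(1-s)\Ric(g)+s\psi_1$, and choose $\theta_1\ge0$ such that $\psi_s\ge A\beta-\theta_1\omega$ for all $s$. Take $t_1$ so large that every pair $(t_1,\psi_s)$ is admissible and satisfies \eqref{eq:psi} with $\theta=\theta_1$, and that $\tr_{t_1\omega}\widehat\omega_{t_1}\le4n$.

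For $s=0$, the solution of \eqref{eq:MA} is $h=t_1\omega$, so $\max w\le4n$. The number $\max w$ is continuous in $s$, and by Lemma \ref{lem:schwarz} it never lies in $(4n,5n]$. Hence $\max w\le4n$ also for $s=1$.

Let now $I$ be the set of all $t\in(0,t_1]$ for which $(t,\psi_1)$ is admissible, and let $h_t$ be the corresponding solution. Since $\omega>0$, $I$ is an interval containing $t_1$. By the choice of $\delta$, condition \eqref{eq:psi} holds with $\theta=\delta$ for every $t>0$. The same continuity argument then gives $\tr_{h_t}\widehat\omega_t\le4n$ on $I$. As $\widehat\omega_t\ge\delta\omega$, we obtain
$$
h_t\ge c\,\omega\quad\text{for all }t\in I\,,\qquad c\coloneqq\frac\delta{4n}\,.
$$
If $t\in I$ and $\max(0,t-c)<t'<t$, then $h_t-(t-t')\omega>0$, and so $t'\in I$. It follows that $I=(0,t_1]$. For $t\in I$ with $t<c$, the form
$$
h_t-t\omega=\psi_1-\Ric(g)+\ddb u
$$
is closed and positive, so $M$ admits a K\"ahler metric. By Remark \ref{rem:nopluri}, $g$ is K\"ahler. Finally, a compact K\"ahler manifold with $H<0$ has ample canonical bundle by \cite{WY1,TY}, and so it is projective.
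\end{proof}

\end{document}
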